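\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Hb}{\overline H_g}
\newcommand{\Hs}{\overline{\mathcal H}_g}
\newcommand{\Hn}{\widetilde H_g}
\newcommand{\Bb}{\overline B_n}
\newcommand{\Mn}{\overline M_{0,n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Res}{Res}
\newcommand{\pf}{\noindent\textsc{Proof:} }

\title{\textbf{Stable Hyperelliptic Curves and Binary Forms over the Integers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
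\maketitle

\section{Introduction}

Fix $g\ge2$ and put $n=2g+2$. Over $\C$, the equation $y^2=F(x)$ identifies smooth hyperelliptic curves of genus $g$ with binary forms of degree $n$ without multiple roots. Avritzer and Lange \cite[Theorem 1.1]{AL} showed that this identification extends to a morphism from the moduli space of stable hyperelliptic curves to that of semistable binary forms. Their argument follows the $n$ branch points as the curve degenerates. In characteristic 2 a smooth curve has at most $g+1$ branch points, and a stable curve may have components on which the double cover is inseparable. In this paper we prove the theorem over $\Z$, including the prime 2.

Let $\Hs$ be the closure of the smooth hyperelliptic locus $\mathcal H_g$ in the stack of stable curves over $\Z$, and let $H_g\subset\Hb$ be the coarse moduli spaces. The usual quotient of binary forms over $\Z$ cannot be the target, since it does not even receive a map from $H_g$ extending the classical one (Proposition~\ref{target}). Instead, let $R$ be the ring of those rational invariants $I$ of binary forms of degree $n$ for which $I(Q^2+4P)$ is an integral polynomial in the coefficients of
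\[ y^2+Qy=P,\qquad \deg Q=g+1,\quad \deg P=2g+2, \]
and put $\Bb=\Proj R$. Over $\Z[1/2]$ this is the moduli space of semistable binary forms. Let $B_n\subset\Bb$ be the complement of the discriminant.

\begin{teo}\label{main}
The ring $R$ is finitely generated, and $\Bb$ is normal and projective over $\Z$. The canonical map $H_g\to B_n$ is an isomorphism, and it extends to a morphism
\[ f_g:\Hb\longrightarrow\Bb \]
over $\Z$. The same holds over any algebraically closed field, with the closure and the invariants of $y^2+Qy=P$ formed over that field.
\end{teo}

No other normal projective model of the space of binary forms admits such an extension (Proposition~\ref{target}). We also describe the inverse of $f_g$ and factor the map. For $2\le k\le g$ we define in Section~\ref{fact} an ideal $I_k\subset R$, generated by coefficients of resultants of covariants. Let $X_k$ be the normalized blow-up of $\Bb$ along $I_k$, and let $\Hn$ be the normalization of $\Hb$.

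\begin{teo}\label{tower}
The morphism $f_g$ lifts to the blow-up of each $I_k$, and $\Hn=X_2$. There is a chain of birational morphisms over $\Z$
\[ \Hn=X_2\longrightarrow X_3\longrightarrow\dots\longrightarrow X_g\longrightarrow\Bb. \]
\end{teo}

This chain consists of log canonical models. Over $\C$ one has $\Hb=\Mn/S_n$ \cite[Corollary 2.5]{AL}. Let $\partial$ be the boundary of $\Mn$. There is a unique $\Q$-divisor class $D_\alpha$ on $\Hn$ which pulls back to $K_{\Mn}+\alpha\partial$. Put $\Hn(\alpha)=\Proj\bigoplus_mH^0(\Hn,\lfloor mD_\alpha\rfloor)$.

\begin{teo}\label{lc}
Over $\Z$ one has
\[ \Hn(\alpha)=\begin{cases}
\Hn&\text{if }\ \frac23<\alpha<1,\\[2pt]
X_k&\text{if }\ \frac2{k+2}<\alpha\le\frac2{k+1},\quad 2\le k\le g,\\[2pt]
\Bb&\text{if }\ \frac2{2g+1}<\alpha\le\frac2{g+2}.
\end{cases} \]
The class $D_1$ is semiample, and it is ample over $\Z[1/2]$. It is ample over $\Z$ if and only if $g\le3$.
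\end{teo}

For pointed rational curves the corresponding picture is well known. Kapranov \cite{Ka} mapped $\Mn$ to the quotients of $(\PP^1)^n$ by viewing it as a Chow quotient. Hassett \cite{Ha} factored these maps through spaces of weighted curves, and Kiem and Moon \cite{KM} described the steps as blow-ups. The log canonical models were found by Simpson \cite{Si}, with unconditional proofs in \cite{AS,FS,KM}, so Theorem~\ref{lc} is known over $\C$. Fedorchuk \cite{Fe} constructed analogous chains of moduli spaces of singular hyperelliptic curves. These results apply to hyperelliptic curves only where 2 is invertible. At the prime 2, the case $g=2$ is due to Igusa \cite{Ig} and Liu \cite{Li1}, who found the integral invariants and described $\overline M_2$ as a normalized blow-up. For arbitrary $g$, Maugeais \cite{Ma} and Yamaki \cite{Ya} proved that the fibres of $\Hs$ are irreducible, and the geometric points are described in \cite{Ma,Sc}. We know of no earlier construction of $f_g$ at the prime 2 for $g\ge3$.

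In Section 2 we take over from \cite{AL} the idea of a central component, with the degree of the dualizing sheaf in place of the number of branch points. Section 3 constructs $\Bb$ and expresses stability through a multiplicity introduced by Liu \cite{Li2}. Section 4 contains the main step: a family of stable hyperelliptic curves can be contracted to a family of Weierstrass equations, even over a base that is not normal. Theorem~\ref{main} follows in Section 5. Theorems~\ref{tower} and~\ref{lc} are proved in Section 6, where resultants play the part of Kapranov's Chow forms.

\section{Stable hyperelliptic curves and their quotients}

Unless stated otherwise, the base ring $\Lambda$ is $\Z$ or an algebraically closed field. By \cite{LL,LK}, the stack $\mathcal H_g$ is closed in $\mathcal M_g$ and smooth over $\Lambda$. Locally in the flat topology its objects are double covers of $\PP^1$, the covering map being unique up to $PGL_2$. It has geometrically irreducible fibres, and $\Hs$ is integral.

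Take a closed point of $\Hs$. Let $(O,\mathfrak m)$ be the completed strict local ring there, with algebraically closed residue field $\Bbbk$. We call the stable curve $C$ over $S=\Spec O$ the \emph{local family} at that point. A subscript $0$ denotes the closed fibre. The ring $O$ is reduced, by excellence. The locus of smooth curves is $S^\circ=\Spec O[1/a]$, where $a$ is the product of the smoothing parameters of the nodes. Since $S$ is flat over $\Hs$, the element $a$ is not a zero divisor.

Over a discrete valuation ring the next statement follows from \cite[Appendice]{Ra}. We need it over $O$.

\begin{prop}\label{quot}
The hyperelliptic involution extends to an involution $\iota$ of $C$. The quotient $T=C/\iota$ is flat over $S$, and $T_0$ is a nodal tree of projective lines. The map $\pi:C\to T$ is flat of degree $2$ over the smooth points of $T_0$. Over a node of $T_0$ lie one or two nodes of $C_0$, and the two branches of each map to different branches of $T_0$.
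\end{prop}

\pf The scheme $\mathrm{Aut}(C/S)$ is finite and unramified over $S$. So it is a disjoint union of closed subschemes $S_\sigma\subset S$, indexed by $\sigma\in\mathrm{Aut}(C_0)$. The involution over a generic point of $S$ lies in some $S_\sigma$. It acts as $-1$ on $\mathrm{Pic}^0$, and by specialization so does $\sigma$. Since $\mathrm{Aut}(C_0)$ acts faithfully on $\mathrm{Pic}^0(C_0)$ \cite[Theorem 1.13]{DM}, the same $\sigma$ occurs for all generic points. As $S$ is reduced, $S_\sigma=S$. This gives $\iota$.

At a point of $C_0$ that is not fixed, $\pi$ is \'etale. At a fixed point, let $E$ be the completed local ring of $C$. It is $O[[u]]$ or $O[[u,v]]/(uv-b)$. We define a ring $D$, a map $D\to E^\iota$ and an element $t\in D$ in three cases.
\begin{enumerate}
\item At a smooth point, $t=u\,\iota(u)$ and $D=O[[t]]$.
\item At a node whose branches are exchanged, $t=u+\iota(u)$ and $D=O[[t]]$.
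\item At a node whose branches are preserved, $x=u\,\iota(u)$, $x'=v\,\iota(v)$, $t=x+x'$ and $D=O[[x,x']]/(xx'-b^2)$.
\end{enumerate}
Reducing modulo $\mathfrak m$ and using flatness over $O$, one sees that $E$ is free over $O[[t]]$. In the first two cases a basis is $1,u$. In the third a basis is $1,x,u,v$, and $1,x$ is a basis of $D$. Thus $D\subset E$ has half the rank of $E$, and $E/D$ is free.

The involution acts freely at the generic points of $\Spec E$, because they lie over generic points of $C$. So $E^\iota$ also has generically half the rank of $E$. Hence $E^\iota/D$ is a generically zero submodule of a free module over the reduced ring $O[[t]]$, and $E^\iota=D$. This proves the local assertions. The curve $T_0$ is connected, and by flatness it has arithmetic genus $0$. \qed

\bigskip

A node $e$ divides $T_0$ into two connected subcurves, which we call \emph{tails}. If $Z$ is a component through $e$, the one not containing $Z$ is the \emph{tail of $Z$ at $e$}. For a subcurve $\Gamma\subset T_0$, let $C_\Gamma$ be its reduced preimage. The \emph{weight} of a tail $\Gamma$ is
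\begin{equation}\label{weight}
w(\Gamma)=2+\deg(\omega_{C_0}|_{C_\Gamma})=2-2\chi(\OO_{C_\Gamma})+\#\pi^{-1}(e).
\end{equation}
The two tails at a node have total weight $n$. Since $\omega_{C_0}$ is ample, every weight is at least $3$, and $w(\Gamma')<w(\Gamma)$ whenever $\Gamma'\subsetneq\Gamma$. In characteristic $\ne2$ the weight is the number of branch points specializing to the tail. A component is \emph{central} if all its tails have weight at most $g+1$.

\begin{lema}\label{central}
The curve $T_0$ has a central component.
\end{lema}

\pf (Compare \cite[Lemma 3.2]{AL}.) Choose $Z$ so that the largest weight $w$ of a tail of $Z$ is as small as possible. Suppose $w>g+1$, and let $Z'$ be the neighbour of $Z$ in a tail $\Gamma$ of weight $w$. One tail of $Z'$ has weight $n-w<w$, and the others are properly contained in $\Gamma$. This contradicts the choice of $Z$. \qed

\section{Weierstrass equations and binary forms}

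Let $A$ be the affine space of pairs $\xi=(Q,P)$ of forms in $x,z$ of degrees $g+1$ and $n$. We usually set $z=1$ and write $Q=\sum q_ix^i$, $P=\sum p_jx^j$. We grade $\Lambda[A]$ by $\deg q_i=1$, $\deg p_j=2$. The \emph{equation} $\xi$ defines the double cover $Y:y^2+Qy=P$ of $\PP^1$. The additive group $U$ of forms $H$ of degree $g+1$ acts by
\[ H\cdot(Q,P)=(Q+2H,\;P-QH-H^2). \]
Put $W=\Lambda[A]^U$ and $R=W^{SL_2}$. Where 2 is invertible, $W$ is the polynomial ring in the coefficients of $Q^2+4P$. So for $\Lambda=\Z$ this is the ring $R$ of the introduction.

In this section $\Bbbk$ is any algebraically closed field over $\Lambda$. Two equations over $\Bbbk$ give isomorphic covers if and only if they differ by $U$, $SL_2$ and a scaling $(\lambda Q,\lambda^2P)$. Although $U$ is not reductive, it has a finite slice. Let $\Sigma\subset A$ be the subspace $p_0=p_2=\dots=p_n=0$.

\begin{lema}\label{slice}
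The ring $W$ is finitely generated, and $\Sigma\to\Spec W$ is finite. Every $U$-orbit in $A(\Bbbk)$ meets $\Sigma$, and these orbits correspond bijectively to the $\Bbbk$-points of $\Spec W$.
\end{lema}

\pf The action map $\tau:U\times\Sigma\to A$ is a weighted homogeneous map of affine spaces of equal dimension. If $H\cdot\xi=0$ over a field, then $\xi=(-2H,-H^2)$. The lowest term of a nonzero square has even exponent, so $\xi\in\Sigma$ forces $H=0$. Thus $\tau^{-1}(0)=\{0\}$ in every characteristic. It follows that $\tau$ is finite, and hence flat and surjective. In particular $W\to\Lambda[\Sigma]$ is injective.

We now use the standard norm argument for finite flat groupoids. View $\phi\in\Lambda[\Sigma]$ as a function on $U\times\Sigma$. Since $\tau$ is $U$-equivariant, the characteristic polynomial of $\phi$ over $\Lambda[A]$ has coefficients in $W$. So $\Lambda[\Sigma]$ is finite over $W$. By the Artin--Tate lemma $W$ is finitely generated, and $\Sigma\to\Spec W$ is surjective.

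Two distinct orbits meet $\Sigma$ in disjoint finite sets. Choose $\phi\in\Bbbk[\Sigma]$ equal to $0$ on one and to $1$ on the other. Its norm separates the orbits. Write $\phi=\sum t_i\phi_i$ with $t_i\in\Bbbk$ and $\phi_i\in\Lambda[\Sigma]$. The norm is a polynomial in the $t_i$ with coefficients in $W$, so $W$ separates the orbits. \qed

\bigskip

Let $Y$ be reduced and $p\in\PP^1(\Bbbk)$. Let $b_p$ be the number of points of the normalization over $p$, and let $\delta_p$ be the colength over $p$ of $\OO_Y$ in its normalization. The \emph{multiplicity} of $Y$ at $p$ is
\[ \mu_p=2\delta_p+2-b_p. \]
It is $0$ where the cover is \'etale, $1$ under any other smooth point, and $2$ under a node. It is the invariant $\delta(p)$ of \cite[D\'efinition 9]{Li2}, and in characteristic $\ne2$ it equals $\ord_p(Q^2+4P)$.

\begin{lema}\label{mult}
If $0\ne(Q,P)\in\Sigma(\Bbbk)$, then $Y$ is reduced, and
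\[ \mu_0=\min(2\ord_0Q,\ \ord_0P),\qquad \mu_\infty=n-\max(2\deg Q,\ \deg P). \]
\end{lema}

\pf The number $\ord_0P$ is odd or infinite. Write the minimum as $2\delta$ or $2\delta+1$, and substitute $y=x^\delta y_1$. In the first case the new cover is \'etale over $0$. In the second it is given by an Eisenstein polynomial, so it is smooth with one point over $0$. Hence $Y$ is generically reduced, and therefore reduced, and $\delta_0=\delta$. This gives $\mu_0$. Exchanging $x$ and $z$ gives $\mu_\infty$. \qed

\bigskip

Let $E_w$ be the equation $(x^{w/2},0)$ if $w$ is even, and $(0,x^w)$ if $w$ is odd. It has $\mu_0=w$ and $\mu_\infty=n-w$, and its curve is smooth over all other points.

A \emph{covariant} of degree $d$ and order $r$ is an $SL_2$-invariant element $\Phi=\Phi(\xi;x,z)$ of $W_d\otimes\Lambda[x,z]_r$. For $1\le k\le g+1$, let $R^k_d$ be the module of covariants of degree $d$ and order $d(g+1-k)$, and put $R^k=\bigoplus_dR^k_d$. Thus $R^{g+1}=R$. A pair $(Y,p)$ is \emph{$k$-semistable} if some element of $R^k$ of positive degree is nonzero on it. It then has a class $[Y,p]\in\Proj R^k$. For $k=g+1$ the point $p$ plays no role, and we simply call $Y$ semistable.

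\begin{prop}\label{git}
{\rm(a)} The ring $R^k$ is finitely generated, and every geometric point of $\Proj R^k$ is the class of a pair.\\
{\rm(b)} A pair $(Y,p)$ is $k$-semistable if and only if $Y$ is reduced and
\[ \mu_p\le k,\qquad \mu_q\le n-k\quad\text{for all }q. \]
It is stable if and only if all these inequalities are strict.\\
{\rm(c)} A stable pair shares its class only with isomorphic pairs. All strictly $k$-semistable pairs over $\Bbbk$ have the same class.
\end{prop}

\pf We apply Seshadri's theorems \cite{Se} to $SL_2$ acting on $\Proj W\times\PP^1$, or on $\Proj W$ if $k=g+1$. They say that the invariants are finitely generated, that semistability can be tested on geometric fibres, and that the geometric points of the quotient are the semistable orbits, two being identified when their closures meet in the semistable locus. This gives (a) and the first part of (c). By Lemmas~\ref{slice} and~\ref{mult}, the points of $\Proj W$ correspond to reduced covers.

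It remains to apply the numerical criterion \cite[Theorem 2.1]{MFK}. After conjugation, a given one-parameter subgroup is a multiple of the one for which $x,z,q_i,p_j$ have weights $1,\,-1,\,g+1-2i,\,n-2j$. Move the equation into $\Sigma$. The finite map $\Sigma\to\Spec W$ is equivariant for the diagonal torus and the scaling, so the numerical function can be computed on $\Sigma$. By Lemma~\ref{mult}, the largest weight per unit of degree of a monomial not vanishing at the pair is
\[ (g+1-\mu_0)-(g+1-k)\ \text{ if }p=0,\qquad (g+1-\mu_0)+(g+1-k)\ \text{ if }p\ne0. \]
Semistability requires this to be $\ge0$, and stability requires it to be $>0$. This is (b). When it is zero, the limit of the pair is $(E_k,0)$ or $(E_{n-k},\infty)$. These two pairs are isomorphic, which completes (c). \qed

\begin{cor}\label{open}
The scheme $\Bb$ is normal and projective over $\Lambda$, and $H_g\to B_n$ is an isomorphism.
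\end{cor}

\pf The ring $R$ is normal, being the ring of invariants of a normal domain. The discriminant $\Delta=2^{-4(g+1)}\mathrm{disc}(Q^2+4P)$ has integral coefficients and is nonzero exactly when $Y$ is smooth \cite{Li2}. Functions on $\mathcal H_g$ are invariant functions on the set of smooth equations, so $B_n=\Spec(R_\Delta)_0=\Spec\Gamma(H_g,\OO)$. Smooth equations are stable, so $H_g\to B_n$ is bijective on geometric points. By Zariski's main theorem $H_g$ is quasi-affine. Hence $H_g\to\Spec\Gamma(H_g,\OO)$ is an open immersion, and it is surjective. \qed

\section{Local contraction}

Let $C\to T\to S$ be a local family and $Z$ a component of $T_0$. Choose a section of $T\to S$ through a point of $Z$ that is smooth on $T_0$. The associated line bundle has no $H^1$, and it is generated by its sections, which form a free module of rank 2. We obtain a map
\[ c_Z:T\longrightarrow\PP^1_S. \]
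It is an isomorphism over $S^\circ$, identifies $Z$ with $\PP^1_\Bbbk$, and contracts the tails of $Z$. Put $h=c_Z\circ\pi$.

\begin{prop}\label{contr}
The cover $\Spec h_*\OO_C\to\PP^1_S$ is given by an equation $\xi_Z\in A(O)$, and over $S^\circ$ it coincides with $C$. Its closed fibre $Y_Z$ is reduced, and there is a finite map $C_Z\to Y_Z$ which is an isomorphism except over the nodes of $T_0$. If $\Gamma$ is the tail of $Z$ at a node $e$, then
\[ \mu_e(Y_Z)=w(\Gamma). \]
At all other points $q\in Z$ one has $\mu_q(Y_Z)\le2$.
\end{prop}

The difficulty is that $R^1h_*\OO_C$ need not vanish, so $h_*$ need not commute with base change. The following lemma measures the failure.

\begin{lema}\label{minors}
Let $D$ be the local ring of $\PP^1_S$ at a closed point, and put $\bar D=D/\mathfrak mD$. Let $K$ be a bounded complex of $D$-modules with finitely generated cohomology and $H^1(K)[1/a]=0$. Suppose that $\bar K=K\otimes^L_D\bar D$ has $H^0$ free of rank one, $H^1$ of finite length $\ell$, and no other cohomology. Then $H^{-1}(K)=0$, the module $H^0(K)$ is free of rank one, and $H^0(K)\otimes\bar D\to H^0(\bar K)$ is injective with cokernel of length $\ell$.
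\end{lema}

\pf A minimal free resolution of $K$ reduces to one of $\bar K$. Since $\bar D$ is a discrete valuation ring, it has the form $\phi:D^{r+1}\to D^r$, in degrees $0$ and $1$. Let $J$ be the ideal of maximal minors of $\phi$. It contains a power $a^N$. It also contains an element $f$ with nonzero image in $\bar D$. Such an $f$ is not a zero divisor, and $D/f$ is flat over $O$. So either $J=D$, or $f,a^N$ is a regular sequence in $J$.

Let $\nu$ be the vector of signed maximal minors. By the Buchsbaum--Eisenbud criterion \cite{BE}, the complex
\[ 0\longrightarrow D\stackrel{\nu}{\longrightarrow}D^{r+1}\stackrel{\phi}{\longrightarrow}D^r \]
is exact as soon as $J$ is the unit ideal or has grade at least 2. Hence $\nu$ is a basis of $H^0(K)$. The Smith normal form of $\bar\phi$ shows that $\bar\nu$ is a generator of $\ker\bar\phi$ multiplied by an element of valuation $\ell$. \qed

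\bigskip

\noindent\textsc{Proof of Proposition~\ref{contr}:} Away from the nodes of $T_0$ the map $h_0$ is finite, and $h_{0*}\OO_{C_0}=\pi_*\OO_{C_Z}$. Let $e\in Z$ be a node with tail $\Gamma$, and let $\Xi=C_Z\cap C_\Gamma$. This is a reduced divisor of $b\in\{1,2\}$ smooth points of $C_Z$. Near $h_0^{-1}(e)$ we have the exact sequence
\[ 0\to\OO_{C_Z}(-\Xi)\to\OO_{C_0}\to\OO_{C_\Gamma}\to0. \]
Every connected component of $C_\Gamma$ meets $\Xi$, so $H^0(\OO_{C_\Gamma})\to H^0(\OO_\Xi)$ is injective. It follows that at $e$:
\begin{enumerate}
\item[(i)] $h_{0*}\OO_{C_0}$ is a subsheaf of $\pi_*\OO_{C_Z}$ of colength $b-h^0(\OO_{C_\Gamma})$;
\item[(ii)] $R^1h_{0*}\OO_{C_0}$ has length $h^1(\OO_{C_\Gamma})$.
\end{enumerate}
The sheaf $\pi_*\OO_{C_Z}/\OO_Z$ is invertible. By (i), so is $h_{0*}\OO_{C_0}/\OO_Z$.

Let $K$ be the cone of $\OO_{\PP^1_S}\to Rh_*\OO_C$. As $C$ and $\PP^1_S$ are flat over $S$, its derived restriction to the closed fibre is the cone of $\OO_Z\to Rh_{0*}\OO_{C_0}$. Also $h$ is finite over $S^\circ$. So Lemma~\ref{minors} applies at every closed point, and $h_*\OO_C$ is an extension of a line bundle by $\OO_{\PP^1_S}$. Restriction to $S^\circ$ shows that this line bundle is $\OO(-g-1)$. The extension splits, because $H^1(\OO(g+1))=0$. A splitting gives the equation $\xi_Z$.

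Wherever $h$ is finite, the cover coincides with $C$. So $Y_Z$ agrees with the nodal curve $C_Z$ away from the nodes of $T_0$. In particular it is reduced, and $\mu_q\le2$ there. At $e$, by (ii) and the lemma, $\OO_{Y_Z}$ has colength $h^1(\OO_{C_\Gamma})$ in $h_{0*}\OO_{C_0}$. Together with (i) this gives $\delta_e=b-\chi(\OO_{C_\Gamma})$ and $b_e=b$. Hence $\mu_e=2-2\chi(\OO_{C_\Gamma})+b$, which is $w(\Gamma)$ by (\ref{weight}). \qed

\bigskip

The normalization of $Y_Z$, marked at the points over its singularities, is the union of the normalized components of $C_0$ over $Z$, marked at their nodes. Since $C_0$ is stable, $Y_Z$ has only finitely many automorphisms. Note also that $Y_Z$ is determined by $C_Z\to Z$ and the points $e$ with their weights. Indeed a subalgebra of $\pi_*\OO_{C_Z}$ containing $\OO_Z$ is determined by its colength at each point.

\section{The morphism $f_g:\Hb\to\Bb$}

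We use the following principle.
\begin{quote}
$(*)$ A morphism from $\mathcal H_g$ to a projective $\Lambda$-scheme extends to $\Hb$ if, for every local family, it extends from $S^\circ$ to $S$.
\end{quote}
To see this, note that the closure of the graph is proper over $\Hs$, and that its formation commutes with the flat base changes $S\to\Hs$. Its projection to $\Hs$ becomes an isomorphism over every $S$, so it is an isomorphism. The resulting morphism factors through the coarse space.

\bigskip

\noindent\textsc{Proof of Theorem~\ref{main}:} By Proposition~\ref{git} and Corollary~\ref{open}, only the extension remains. Given a local family, choose a central component $Z$ (Lemma~\ref{central}). By Proposition~\ref{contr}, all multiplicities of $Y_Z$ are at most $g+1$. By Proposition~\ref{git}, some invariant of positive degree takes a unit value on $\xi_Z$. So $\xi_Z$ defines a morphism $S\to\Bb$, and on $S^\circ$ this is the canonical map. Now apply $(*)$. \qed

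\bigskip

Thus $f_g(C_0)=[Y_Z]$ for any central component $Z$. This is the strictly semistable point exactly when $T_0$ has a tail of weight $g+1$.

\bigskip

\noindent\textsc{Example.} Let $\Bbbk$ have characteristic 2, let $g\ge3$, and let $t_1,\dots,t_g\in\Bbbk$ be distinct. Over $\Bbbk((\epsilon))$, glue the point $t_i$ of the projective $t$-line to $t_i+\epsilon$, for every $i$. With $x=t^2+\epsilon t$, $G=\prod(x-t_i^2-\epsilon t_i)$ and $y=Gt$, the resulting stable curve is
\[ y^2+\epsilon Gy=xG^2. \]
It lies in $\Hs$, because smooth equations are dense in $A$. Its stable limit at $\epsilon=0$ is the curve $C(t_1,\dots,t_g)$ obtained by attaching a nodal cubic to the $t$-line at each $t_i$. The involution is the identity on the line, and $f_g$ sends the curve to the inseparable cover $y^2=x\prod(x-t_i^2)^2$.

\bigskip

For the rest of this section let $\Lambda=\Z$. The fibres of $\Hb\to\Spec\Z$ are irreducible (\cite[Th\'eor\`eme 3]{Ma}, see also \cite{Ya}). A component of a fibre of $\Hn$ has dimension $2g-1$, so it dominates the fibre of $\Hb$ and meets the normal open set $H_g$. Hence the fibres of $\Hn$ are irreducible as well, and every vertical divisor has torsion class. It follows that
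\begin{equation}\label{cl}
\Cl(\Hn)\otimes\Q\longrightarrow\Cl(\Hn\otimes\C)\otimes\Q\quad\text{is injective.}
\end{equation}

\begin{prop}\label{target}
{\rm(a)} Let $B'$ be a normal scheme, projective and flat over $\Z$, with generic fibre $\Bb\otimes\Q$. If $f_g\otimes\Q$ extends to a morphism $\Hb\to B'$, then $B'\cong\Bb$.\\
{\rm(b)} Let $B^{cl}$ be the $\Proj$ of the ring of integral $SL_2$-invariants of a binary form of degree $n$. The map $H_g\otimes\Q\to B^{cl}$ does not extend to $H_g$.
\end{prop}

\pf (a) The ring $R\otimes\Q$ is factorial, since $SL_2$ is connected and has no characters. So the class group of $\Bb\otimes\Q$ has rank one. By (\ref{cl}), suitable ample line bundles on $\Bb$ and $B'$ have the same pull-back to $\Hn$. Both maps are proper and birational with normal target. So both targets are the $\Proj$ of the section ring of this pull-back.

(b) Work over the integers of a large finite extension of $\Q_2$, with valuation $v$. Choose $\epsilon$ with $0<(2g+1)v(\epsilon)<v(4)$. Choose a polynomial $q$ of degree $g+1$, with $q(0)=1$, whose reduction has $g+1$ distinct roots. The curves
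\[ y^2+y=x^{2g+1},\qquad y^2+q(\epsilon x)y=x^{2g+1} \]
have the same smooth reduction. After rescaling $x$, their binary forms are $1+x^{2g+1}$ and $q(x)^2+4\epsilon^{-2g-1}x^{2g+1}$. Both reduce to stable forms of degree $n$. The first reduction has nonzero discriminant and the second is a square. So the two curves specialize to different points of $B^{cl}$. \qed

\section{The factorization of $f_g$}\label{fact}

Fix an even number $d=2m$ such that $R^k_d$ generates $\bigoplus_iR^k_{id}$ for every $k$, and put $r_k=d(g+1-k)$. Let $\Phi$ and $\Psi$ be linear combinations, with indeterminate coefficients, of bases of $R^k_d$ and $R^2_d$. The resultant
\[ \Res_{x,z}(\Phi,\Psi) \]
is a polynomial in these indeterminates. Its coefficients are elements of $R$, all of the same degree. Let $I_k$ be the ideal they generate, and let $\chi_k$ be the rational map from $\Hb$ to projective space that they define. For $k=g+1$ the resultant is $\Phi^{r_2}$, so $\chi_{g+1}$ is $f_g$ followed by a finite morphism.

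Now let $1\le k\le g$, and take a local family. We call $Z\subset T_0$ a \emph{$k$-component} if all its tails have weight less than $n-k$. A central component is a $k$-component, and for $k\le2$ every component is one. We call $Z$ \emph{$k$-visible} if $(Y_Z,p)$ is $k$-stable for general $p$. For $k\ge2$ this means that $Z$ is a $k$-component. For $k=1$ it means that $C_Z\to Z$ is separable. Let $\YY_k(C_0)$ be the set of isomorphism classes of the covers $Y_Z$ with $Z$ $k$-visible.

\begin{prop}\label{chi}
For $1\le k\le g$, the map $\chi_k$ is a morphism on $\Hb$. The point $\chi_k(C_0)$ determines $\YY_k(C_0)$. Conversely, $\YY_k(C_0)$ leaves only finitely many possibilities for $\chi_k(C_0)$.
\end{prop}

We first extend the covariants over $T$. Over $S^\circ$ they give sections $\Phi(\xi_Z;c_Z)$ which generate $c_Z^*\OO(r_k)$. Up to a unique isomorphism, this line bundle with its sections does not depend on $Z$.

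\begin{lema}\label{bundle}
The elements of $R^k_d$ extend to sections of a line bundle $L_k$ on $T$. They have no base points on $T_0$, except, when $k=1$, at the smooth points of $T_0$ that lie under nodes of $C_0$. The map $\psi_k$ that they define sends a general point $p$ of a $k$-component $Z$ to $[Y_Z,p]$. It contracts every other component to a point $[Y_Z,e]$, where $Z$ is a $k$-component and $e\in Z$ is a node of $T_0$.
\end{lema}

\pf Push the line bundle forward from $T|_{S^\circ}$ to $T$. Let $M$ be the coherent subsheaf generated by the covariants, and put $L_k=M^{\vee\vee}$.

If a tail of a $k$-component has weight greater than $k$, then the neighbouring component in that tail is again a $k$-component. Starting from a central component, we see that every $t\in T_0$ falls under one of two cases.

\smallskip
\emph{Case 1: there is a $k$-component $Z$ such that $t$ is a smooth point of $T_0$ on $Z$, or lies in a tail of $Z$ of weight at most $k$.} By Propositions~\ref{git} and~\ref{contr}, the pair $(Y_Z,c_Z(t))$ is $k$-semistable unless $k=1$ and $\mu_t=2$. If it is semistable, then $M=c_Z^*\OO(r_k)$ near $t$, and $\psi_k(t)=[Y_Z,c_Z(t)]$. In the exceptional case $M=J\cdot c_Z^*\OO(r_k)$, where the ideal $J$ contains a power of $a$ and an element that is nonzero on $Z$. As in Lemma~\ref{minors}, $J$ has grade at least 2. So again $L_k=c_Z^*\OO(r_k)$ near $t$.

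\smallskip
\emph{Case 2: $t$ is a node joining two $k$-components $Z$ and $Z'$.} Let $w$ be the weight of the tail of $Z$ at $t$. Then $k<w<n-k$. Choose affine coordinates $x$ and $x'$ for $c_Z$ and $c_{Z'}$ which vanish at $t$. The four products of homogeneous coordinates generate the free module $H^0(c_Z^*\OO(1)\otimes c_{Z'}^*\OO(1))$ of rank 3. So they satisfy one relation, which reduces to $xx'=0$. After translating $x$ and $x'$ by elements of $\mathfrak m$, it reads $xx'=b$, where $b\in\mathfrak m$ is a unit on $S^\circ$. We write $\xi_Z$ in the coordinate $x$, and $\xi_{Z'}$ in the coordinate $1/x'=x/b$. Then $\mu_0(Y_Z)=w$ and $\mu_\infty(Y_{Z'})=n-w$.

Write a covariant as $\Phi=\sum_j\Phi_j(\xi)x^j$. By invariance under the torus, the indices of the $q$'s and $p$'s in each monomial of $\Phi_j$ add up to $j+mk$. The two equations define the same cover over $S^\circ$. So there is a unit $\lambda\in O[1/a]$ with
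\[ b^j\Phi_j(\xi_Z)=\lambda\,\Phi_j(\xi_{Z'})\qquad\text{for all }\Phi\in R^k_d\text{ and all }j. \]
Put $j_0=m(w-k)$. Only $\Phi_{j_0}$ can be nonzero on $E_w$. The pair $(E_w,1)$ is $k$-semistable, so some $\Phi^*\in R^k_d$ has $\Phi^*_{j_0}(E_w)\ne0$ in $\Bbbk$. Move the reductions of $\xi_Z$ and $\xi_{Z'}$ into $\Sigma$. By Lemma~\ref{mult}, the lowest term of the first and the highest term of the second are $E_w$, up to scaling. Only these terms contribute to $\Phi^*_{j_0}$. Hence $\Phi^*_{j_0}(\xi_Z)$ and $\Phi^*_{j_0}(\xi_{Z'})$ are units, and $\lambda=\varepsilon b^{j_0}$ with $\varepsilon\in O^\times$. For every $\Phi$ we obtain
\begin{equation}\label{node}
x^{-j_0}\Phi(\xi_Z;x)=\sum_{j\ge j_0}\Phi_j(\xi_Z)\,x^{j-j_0}+\varepsilon\sum_{j<j_0}\Phi_j(\xi_{Z'})\,x'^{\,j_0-j}.
\end{equation}
The right side is regular at $t$, and it is a unit for $\Phi=\Phi^*$. So $M$ is free at $t$, with generator $\Phi^*$.

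\smallskip
The description of $\psi_k$ follows from Case 1. \qed

\bigskip

\noindent\textsc{Proof of Proposition~\ref{chi}:} The degree of $L_k$ on each component of $T_0$ is nonnegative. The map $\psi_k$ is nonconstant exactly on the $k$-visible components. This follows from Lemma~\ref{bundle}, Proposition~\ref{git}(c) and the finiteness of $\mathrm{Aut}(Y_Z)$. In particular $L_2$ has positive degree on every component.

Put $N=c_Z^*\OO(-1)$ for some $Z$, and consider
\begin{gather*}
H^0(L_2\otimes N)\oplus H^0(L_k\otimes N)\longrightarrow H^0(L_k\otimes L_2\otimes N),\\
(u,v)\longmapsto u\Phi+v\Psi.
\end{gather*}
On a tree of lines, a line bundle has no $H^1$ if its degree is $\ge-1$ on one component and $\ge0$ on the others. So both sides are free of rank $r_k+r_2$ and commute with base change. Over $S^\circ$ the determinant is Sylvester's formula for $\Res(\Phi,\Psi)$, up to a unit independent of $\Phi$ and $\Psi$.

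If $\Phi$ and $\Psi$ have no common zero on $T_0$, the map is bijective on $T_0$, by the Koszul complex and $H^*(N)=0$. If they have a common zero it is not surjective, since $L_k\otimes L_2\otimes N$ is globally generated. So the reduction of the determinant has zero set
\[ \Theta=\{(\Phi,\Psi):\ \Phi\text{ and }\Psi\text{ have a common zero on }T_0\}. \]
A general $\Phi$ has finitely many zeros on $T_0$, and a general $\Psi$ avoids them. Hence some coefficient of the determinant is a unit of $O$. By $(*)$, $\chi_k$ is a morphism. The point $\chi_k(C_0)$ is a form of fixed degree, up to scalars, with zero set $\Theta$. So it determines $\Theta$, and $\Theta$ determines it up to finitely many choices.

For general $\Psi$, the set of $\Phi$ with $(\Phi,\Psi)\in\Theta$ is the union of the hyperplanes dual to the points of $\psi_k(\{\Psi=0\})$. As $\Psi$ varies, these points fill a dense subset of the image of $\psi_k$. So $\Theta$ determines the closure of this image. Its one-dimensional components come from the visible $Z$, and their general points are classes of stable pairs $(Y_Z,p)$. Thus $\Theta$ determines $\YY_k(C_0)$.

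Conversely, $\Theta$ is a union of closed sets of three kinds.
\begin{itemize}
\item A visible $Z$ contributes the closure of the set of pairs with a common zero at a general point of $Z$. This depends only on $Y_Z$.
\item A base point $t$ contributes the hyperplane on which $\Psi$ vanishes at $[Y_Z,t]$. Here $Z$ is visible and $Y_Z$ has a node over $t$.
\item A component that is not visible contributes the hyperplane on which $\Phi$ vanishes at its image point. That point is the strictly semistable class, or it is $[Y_Z,e]$ with $Z$ visible and $Y_Z$ singular over $e$.
\end{itemize}
So $\YY_k(C_0)$ leaves finitely many possibilities for $\Theta$. \qed

\bigskip

\noindent\textsc{Proof of Theorem~\ref{tower}:} Let $2\le k\le g$. The blow-up of $I_k$ is the closure of the graph of the rational map on $\Bb$ given by the generators of $I_k$. So $(f_g,\chi_k)$ lifts $f_g$ to this blow-up. It induces a proper birational morphism $\phi_k:\Hn\to X_k$ with $\phi_{k*}\OO=\OO$.

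The set $\YY_k(C_0)$ determines $f_g(C_0)$, which is the class of any semistable member. For $k<g$ it also determines $\YY_{k+1}(C_0)$, which consists of the members with all multiplicities less than $n-k-1$. By Proposition~\ref{chi}, the maps $\phi_k$ and $\chi_k$ therefore contract the same curves in the closed fibres of $\Hn$, namely those along which $\YY_k$ is constant. For $k<g$ these curves are also contracted by $\phi_{k+1}$. By the rigidity lemma, $\phi_{k+1}$ factors through $\phi_k$.

Finally, $\YY_2(C_0)$ determines the set of pointed normalized components of $C_0$. Only finitely many stable curves of genus $g$ can be glued from such a set. So $\phi_2$ is finite and birational onto a normal scheme, and hence it is an isomorphism. \qed

\bigskip

The proof also shows that for $2\le k\le g$ the class $N_k=\chi_k^*\OO(1)$ on $\Hn$ is the pull-back of an ample class on $X_k$. Likewise $N_{g+1}$ comes from an ample class on $\Bb$, and $N_1$ is globally generated.

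\bigskip

\noindent\textsc{Proof of Theorem~\ref{lc}:} Write $\partial=\sum_{w=2}^{g+1}\partial_w$, where $\partial_w$ parametrizes curves with a node cutting off $w$ marked points. One has
\begin{equation}\label{K}
K_{\Mn}=\sum_w\Big(\frac{w(n-w)}{n-1}-2\Big)\partial_w.
\end{equation}
So $D_\alpha$ exists as a combination of boundary divisors, and it is unique by (\ref{cl}). By (\ref{cl}) we may also compute the classes $N_j$ over $\C$, after pulling back to $\Mn$. There the weight of a tail is its number of marked points, and $Y_Z$ is branched over the image of the marked points under $c_Z$.

For $2\le k\le g$, let $M_k$ be the smooth projective moduli space of stable rational curves with $n$ points of weight $1/k$. Let $\rho_k:\Mn\to M_k$ be the birational reduction morphism \cite{Ha}. It collapses the tails of weight at most $k$, and $\rho_2$ is an isomorphism. The image of a curve under $\rho_k$ determines $\YY_k$. So $\chi_k$ and $\chi_{k+1}$ factor through $M_k$.

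Let $M_k^\circ\subset M_k$ be the open set where no three marked points coincide. Its complement has codimension at least 2. Let $u:\mathcal T\to M_k^\circ$ be the universal curve, $\omega$ its dualizing sheaf, and $\sigma=\sum\sigma_i$ the sum of the marked sections. The fibres of $u$ are the curves $T_0$, and their tails have weight at most $n-k-1$. Let $j\le k+1$ and $\Phi\in R^j_d$. With $F=Q^2+4P$, the expression
\[ \Phi(\xi;x)\,F(x)^{-m}\,dx^{jm} \]
is independent of the equation and of the coordinate. Taking $x=c_Z$, we see that it is a section of $\mathcal L_j=(\omega^j(\sigma))^m$ away from the nodes, and hence everywhere by normality. For general $\Phi$ it is nonzero on every component of a given fibre, by Proposition~\ref{git}. For $j=2$ these sections generate $\mathcal L_2$. At a node this holds because, by (\ref{node}), the least order of vanishing of the covariants along $Z$ is $m(w-2)$.

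We can therefore form the determinant of the previous proof with $\mathcal L_j$, $\mathcal L_2$ and $N=\OO(-\sigma_1)$. Its coefficients have no common zero, and they define $\chi_j$. By Grothendieck--Riemann--Roch they are sections of a line bundle of class $u_*(\mathcal L_j\cdot\mathcal L_2)$.

Let $\partial'$ be the divisor of nodal curves in $M_k$, let $\partial''$ be the divisor where two marked points coincide, and put $\psi=u_*(\omega\cdot\sigma)$. The standard formulas (see \cite{Ha,FS}) are
\[ u_*\omega^2=-\partial',\qquad u_*\sigma^2=-\psi+2\partial'',\qquad K_{M_k}=\psi-2\partial'. \]
On $M_k^\circ$ they give
\begin{equation}\label{class}
\begin{aligned}
N_j&=m^2\,u_*\big((j\omega+\sigma)(2\omega+\sigma)\big)\\
&=m^2(j+1)\Big(K_{M_k}+\frac2{j+1}(\partial'+\partial'')\Big).
\end{aligned}
\end{equation}
The resulting formula for $N_j$ holds on all of $M_k$ for $j=k,k+1$, and also for $j=1$ when $k=2$.

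For $3\le w\le k$, the divisor $\partial_w$ arises generically from blowing up the locus where $w$ points coincide. This locus has codimension $w-1$, and $\partial''$ has multiplicity $\binom w2$ along it. Hence
\[ K_{\Mn}+\alpha\partial=\rho_k^*\big(K_{M_k}+\alpha(\partial'+\partial'')\big)+\sum_{w=3}^k(w-2)\Big(1-\frac{\alpha(w+1)}2\Big)\partial_w. \]
Combining this with (\ref{class}) and (\ref{cl}), for $\frac2{k+2}\le\alpha\le\frac2{k+1}$ we obtain on $\Hn$
\[ D_\alpha=\beta N_k+\gamma N_{k+1}+E. \]
Here $\beta,\gamma\ge0$, with $\beta>0$ unless $\alpha=\frac2{k+2}$, and $E$ is effective and $\phi_k$-exceptional. If $\beta>0$, the class $\beta N_k+\gamma N_{k+1}$ comes from an ample class on $X_k$. So $\Hn(\alpha)=X_k$.

At $\alpha=\frac2{g+2}$, the class $D_\alpha$ is a positive multiple of $N_{g+1}$ plus an effective divisor exceptional over $\Bb$. At $\alpha=\frac2{2g+1}$, by (\ref{K}), it is an effective combination of the divisors $\partial_w$ with $w\ge3$, all of which $f_g$ contracts. Interpolation gives $\Hn(\alpha)=\Bb$ in the stated range.

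By (\ref{class}), $D_1$ and $D_{2/3}$ are positive multiples of $N_1$ and $N_2$. So $D_1$ is semiample, and $D_\alpha$ is ample for $\frac23\le\alpha<1$. It remains to decide when $\chi_1$ is finite.

In characteristic $\ne2$ we have $\YY_1=\YY_2$, so $\chi_1$ is finite over $\Z[1/2]$. If $C_Z\to Z$ is inseparable, then $C_Z$ is a smooth rational curve meeting the rest of $C_0$ in separating nodes. There are at least $3$ and at most $g$ of these. For $g\le3$ such a component has no moduli. Then $\YY_1(C_0)$ determines $C_0$ up to finitely many choices, and $\chi_1$ is finite.

For $g\ge4$, the curves $C(t_1,\dots,t_g)$ of Section 5 give infinitely many points of $\Hb$ over $\overline{\mathbb F}_2$. Only their nodal cubics contribute to $\YY_1$, so $\YY_1$ takes finitely many values on them. By Proposition~\ref{chi} so does $\chi_1$. Hence $\chi_1$ is not finite, and $D_1$ is not ample. \qed

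\end{document}
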